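\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
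\DeclareMathOperator{\OR}{OR}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\spn}{span}

\begin{document}

\title{How many tensors have a singular value decomposition?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two-orthogonal tensors are those that can be decomposed, as matrices can, by subtracting critical rank-one approximations in any order. We prove that, for every fixed $d\geq3$, their variety in $(\R^n)^{\otimes d}$ has dimension $n^d/(2(d-1))+O(n^{d-1/3})$. In order three, this is asymptotically a quarter of the ambient dimension. The largest families known before were basis-aligned and had dimension $O(n^{d-1})$. We also show that, for large $n$, exactly $2(d-1)$ two-orthogonal summands are needed to fill an open set of tensors, and that $4(d-1)$ suffice for every tensor. The main tool is a dimension bound for the variety of orthogonal representations of an arbitrary graph.
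\end{abstract}
\maketitle

\section{Introduction}

The singular value decomposition (SVD) of a matrix can be found one term at a time. One computes a critical point of the distance to the rank-one matrices, subtracts it, and repeats. The process ends after finitely many steps, and the terms it produces can be subtracted in any order. For a tensor of order three or more, the same process may run forever, and its terms may depend on the order. The tensors that behave like matrices are described by the following notion.

\begin{definition}[Two-orthogonal]
A sum $\sum_{a=1}^r\bu_a^{(1)}\otimes\cdots\otimes\bu_a^{(d)}$ is \emph{two-orthogonal} if, whenever $a\neq b$, we have $\bu_a^{(k)}\perp\bu_b^{(k)}$ for at least two values of $k$. We write $W\subset(\R^n)^{\otimes d}$ for the set of all such sums. Its Zariski closure $\overline W$ is the \emph{two-orthogonal variety}.
\end{definition}

Vannieuwenhoven, Nicaise, Vandebril and Meerbergen \cite{VNVM} showed that a decomposition must be two-orthogonal if its truncations are to be optimal, as in the Eckart--Young theorem. Ribot, Horobet, Seigal and Turatti \cite[Theorem 1.2]{RHST} proved that $W$ is precisely the set of tensors that can be decomposed by critical rank-one approximations independently of the order. So the dimension of $W$ measures how far this feature of the SVD extends.

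Two subclasses of $W$ are well understood. Orthogonally decomposable (odeco) tensors, whose summands are orthogonal in all factors, form a variety \cite{BDHR} of dimension $n+d\binom n2$. Basis-aligned two-orthogonal (bato) tensors draw the vectors in each factor from a single orthogonal basis. Ribot \cite{Ribot} showed that they link the Tucker and canonical polyadic decompositions, and that their dimension is
\begin{equation}\label{eq:bato}
n^{d-1}+d\binom n2.
\end{equation}
This number is also the lower bound for $\dim W$ in \cite[Theorem 1.4]{RHST}. It is a vanishing fraction of the ambient dimension $n^d$. To our knowledge, no lower bound of larger order was known, nor any upper bound of the form $(1-c)n^d$. We show that $\dim W$ is a constant fraction of $n^d$, and we find the constant.

\begin{theorem}\label{thm:dimension}
For all $d\geq3$ and $n\geq2$, the two-orthogonal variety in $(\R^n)^{\otimes d}$ satisfies
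\[
\frac{n^d}{2(d-1)}<\dim\overline W\leq\frac{n^d}{2(d-1)}+3d^2\,n^{d-1/3}.
\]
In particular, the two-orthogonal $n\times n\times n$ tensors have dimension $(1/4+o(1))\,n^3$.
\end{theorem}

The upper bound is informative when $n$ is large compared with $d$; we do not determine the exact dimension in small formats.

By \eqref{eq:bato}, the number of bato tensors needed to write a generic tensor as a sum grows at least linearly in $n$. Once the alignment of bases is dropped, a bounded number is enough.

\begin{theorem}\label{thm:sums}
Let $d\geq3$ and $n\geq4$.
\begin{enumerate}[label=(\roman*)]
\item The sums of $2(d-1)$ two-orthogonal tensors contain a nonempty Euclidean open subset of $(\R^n)^{\otimes d}$.
\item Every tensor in $(\R^n)^{\otimes d}$ is a sum of $4(d-1)$ two-orthogonal tensors.
\item If $n$ is sufficiently large in terms of $d$, the sums of fewer than $2(d-1)$ two-orthogonal tensors lie in a proper subvariety.
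\end{enumerate}
\end{theorem}

The lower bound in Theorem~\ref{thm:dimension} is elementary. Bato decompositions are supported on partial Latin hyperrectangles, and we replace their symbols by vectors, as in the quantum Latin squares of Musto and Vicary \cite{MV}. The key is to fill only a fraction $1/(d-1)$ of the cells.

Most of the work is in the upper bound, because a two-orthogonal decomposition need not be aligned with a basis in any factor. As in \cite[Section 4]{RHST}, we record the orthogonalities in each factor by a graph. This leads to the varieties of orthogonal representations of Lov\'asz, Saks and Schrijver \cite{LSS}. Their dimensions have been studied when $n$ is large compared with the graph \cite{CW}, for forests \cite{Liwski}, and for complete graphs \cite{CS}. Our graphs are arbitrary, and their equations are typically far from independent. Theorem~\ref{thm:blocks} gives a dimension bound that holds for every graph. We combine it with a packing inequality for subspaces of a tensor product.

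Section~\ref{sec:background} collects notation and standard facts. Section~\ref{sec:constructions} contains the constructions. Section~\ref{sec:representations} treats orthogonal representations of general graphs. Section~\ref{sec:variety} applies them to the two-orthogonal variety and finishes the proofs of Theorems~\ref{thm:dimension} and~\ref{thm:sums}.

\section{Background on tensors and graphs}\label{sec:background}

Throughout, $d\geq3$ and $D=d-1$. We write $[n]=\{1,\dots,n\}$ and $x_+=\max\{x,0\}$. The space $\R^n$ has orthonormal basis $\be_1,\dots,\be_n$, and its tensor powers carry the induced inner product. A two-orthogonal decomposition has at most $n^{d-1}$ nonzero summands, since they remain pairwise orthogonal when one factor is deleted \cite[Lemma 2.10]{RHST}.

\subsection*{Semialgebraic sets}
We use the following facts from \cite[Chapters 2 and 9]{BCR}. A semialgebraic set has the same dimension as its Zariski closure. The dimension of a finite union is the largest dimension of its members. A nonempty semialgebraic set has a relatively open semialgebraic subset that is a smooth manifold of the same dimension. If $f:F\to F'$ is a semialgebraic surjection of nonempty sets, then
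\begin{equation}\label{eq:fibers}
\dim F'+\min_{y\in F'}\dim f^{-1}(y)\leq\dim F\leq\dim F'+\max_{y\in F'}\dim f^{-1}(y).
\end{equation}

\subsection*{Orthogonal representations}
Let $G$ be a simple graph on a finite set $A$, and let $N(a)$ be the set of neighbors of $a$. Given subspaces $B_a\subset\R^n$ for $a\in A$, put
\[
\OR(G,B)=\Big\{\bw\in\prod_{a\in A}B_a\ \Big|\ \bw_a\perp\bw_b\text{ for every edge }ab\Big\}.
\]
We write $\OR(G)$ if all $B_a=\R^n$. Zero vectors are allowed. Our convention is that \emph{adjacent} vertices are orthogonal, so our graphs are the complements of those in \cite{LSS}. The differential of the equations at $\bw$ is the linear map
\[
J_{\bw}:\bx\longmapsto\big(\langle\bx_a,\bw_b\rangle+\langle\bw_a,\bx_b\rangle\big)_{ab\in E(G)}.
\]
In this convention, the main theorem of \cite{LSS} gives the following.

\begin{theorem}[Lov\'asz--Saks--Schrijver]\label{thm:LSS}
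Suppose that $G$ has no subgraph $K_{p,q}$ with $p,q\geq1$ and $p+q>n$. Then there is $\bv\in\OR(G)$ in which any $n$ or fewer of the vectors $\bv_a$ are linearly independent.
\end{theorem}

\subsection*{Spans and freezing}
For a nonempty set $F\subset(\R^n)^A$, let
\[
U_a(F)=\spn\{\bw_a\mid\bw\in F\}.
\]
Suppose that $F$ is semialgebraic and $S\subset A$. By \eqref{eq:fibers}, the projection $\bw\mapsto(\bw_a)_{a\in S}$ has a nonempty fiber $F'\subset F$ with
\begin{equation}\label{eq:freeze}
\dim F'\geq\dim F-\sum_{a\in S}\dim U_a(F).
\end{equation}
We say that $F'$ is obtained by \emph{freezing} $S$.

\subsection*{Projections}
The orthogonal projection onto a subspace $V$ is denoted by $P_V$. For symmetric operators, $X\preceq Y$ means that $Y-X$ is positive semidefinite. Partial traces preserve this order, and $\tr(XY)\geq0$ for $X,Y\succeq0$. The next lemma is the random-order proof of the Caro--Wei bound for independent sets (see \cite{AS}), applied to subspaces.

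\begin{lemma}\label{lem:carowei}
Let $(V_a)_{a\in A}$ be finitely many subspaces, with sum $V$. If each $V_a$ is orthogonal to all but at most $\gamma_a$ of the others, then
\[
\sum_{a\in A}\frac{P_{V_a}}{\gamma_a+1}\preceq P_V.
\]
\end{lemma}

\begin{proof}
Order $A$ uniformly at random, and select $a$ if it precedes every $b\neq a$ with $V_b\not\perp V_a$. The selected subspaces are pairwise orthogonal, so their projections add up to at most $P_V$. Each $a$ is selected with probability at least $1/(\gamma_a+1)$. Take expectations.
\end{proof}

\section{Two-orthogonal decompositions without aligned bases}\label{sec:constructions}

\subsection{Latin arrays of vectors}
Given a set of cells $A\subset[n]^{D}$, let $G_A$ be the graph on $A$ that joins two cells if they differ in exactly one coordinate. For $\bw\in\OR(G_A)$, the decomposition
\begin{equation}\label{eq:array}
\cT_{\bw}=\sum_{a\in A}\be_{a_1}\otimes\cdots\otimes\be_{a_D}\otimes\bw_a
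\end{equation}
is two-orthogonal. Indeed, two distinct cells either differ in two coordinates, or differ in one and carry orthogonal vectors. If every $\bw_a$ is a multiple of a coordinate vector, we get a bato decomposition.

For $\Sigma\subset\Z/n\Z$, let
\[
A(\Sigma)=\{a\in[n]^D\mid a_1+\cdots+a_D\bmod n\in\Sigma\}.
\]
Each axis-parallel line contains $|\Sigma|$ cells of $A(\Sigma)$. Put $\rho=\lceil n/D\rceil$. If $1\leq|\Sigma|\leq\rho$, then $G_{A(\Sigma)}$ is regular of degree $D(|\Sigma|-1)\leq n-1$.

\begin{proposition}\label{prop:lower}
One has $\dim W\geq(n^d+n^{d-1})/(2D)$.
\end{proposition}

\begin{proof}
Take $A=A(\Sigma)$ with $|\Sigma|=\rho$, and choose the vectors $\bw_a$ one at a time. If $a$ has $j$ earlier neighbors, the admissible vectors form a linear space of dimension at least $n-j$. By \eqref{eq:fibers},
\[
\dim\OR(G_A)\geq n|A|-|E(G_A)|=\rho\,n^{d-2}\Big(n-\frac{D(\rho-1)}2\Big)\geq\frac{n^{d-1}}D\cdot\frac{n+1}2.
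\]
The map $\bw\mapsto\cT_{\bw}$ is linear and injective, so the bound passes to $W$.
\end{proof}

\begin{example}
In $(\R^{10})^{\otimes3}$, the bato variety has dimension $235$ and $\dim W\geq300$. In $(\R^{100})^{\otimes3}$, the corresponding numbers are $24850$ and $255000$.
\end{example}

\subsection{Sums of two-orthogonal tensors}
The tensors \eqref{eq:array} with $A=A(\Sigma)$ and $|\Sigma|\leq\rho$ have more than half the dimension of $(\R^n)^A$. We show that two copies of this family fill an open set.

\begin{proposition}\label{prop:two-copies}
Let $n\geq4$ and $A=A(\Sigma)$ with $1\leq|\Sigma|\leq\rho$. Then $\OR(G_A)+\OR(G_A)$ contains a nonempty open subset of $(\R^n)^A$.
\end{proposition}

\begin{proof}
We first check that Theorem~\ref{thm:LSS} applies. Consider a subgraph $K_{p,q}$ of $G_A$. If $p=1$ or $q=1$, then $p+q\leq n$ by the degree bound. Suppose that $p,q\geq2$. If one side contains two adjacent cells, the other side lies on the line through them. Then so does the whole subgraph, and $p+q\leq n$. Otherwise $p=q=2$, because two nonadjacent cells have at most two common neighbors. In every case $p+q\leq n$.

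Let $\bv$ be given by Theorem~\ref{thm:LSS}, and label the cells $1,\dots,|A|$. Since the degrees are less than $n$, a generic $Q\in\mathrm{SO}(n)$ makes the family
\begin{equation}\label{eq:independent}
(\bv_b\mid b\in N(a),\ b<a),\qquad(Q\bv_b\mid b\in N(a),\ b>a)
\end{equation}
linearly independent, taken together, for every $a$. For $\tau>0$, define $\bw,\bw'\in\OR(G_A)$ by $\bw_a=\tau^a\bv_a$ and $\bw'_a=\tau^{-a}Q\bv_a$.

For an edge $ab$ with $a<b$, multiply the corresponding row of $J_{\bw}$ by $\tau^{-a}$ and that of $J_{\bw'}$ by $\tau^b$. As $\tau\to0$, these rows tend to the functionals
\[
\bx\mapsto\langle\bv_a,\bx_b\rangle\qquad\text{and}\qquad\bx\mapsto\langle\bx_a,Q\bv_b\rangle.
\]
Each limit involves a single vertex, and those involving $\bx_a$ are given by the vectors \eqref{eq:independent}. Hence, for small $\tau$, the rows of $J_{\bw}$ and $J_{\bw'}$ are jointly independent. It follows that $\OR(G_A)$ is a manifold near $\bw$ and near $\bw'$, and that its tangent spaces $\ker J_{\bw}$ and $\ker J_{\bw'}$ span $(\R^n)^A$. So addition is a submersion at $(\bw,\bw')$.
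\end{proof}

\subsection{Best rank-one approximations}
The summands of a two-orthogonal decomposition are critical approximations, but need not be best ones. Asking for best approximations leads to the same variety.

\begin{proposition}\label{prop:greedy}
The tensors for which repeated subtraction of a best rank-one approximation terminates and gives a two-orthogonal decomposition are Zariski dense in $\overline W$.
\end{proposition}

\begin{proof}
Let $\cU=\bu^{(1)}\otimes\cdots\otimes\bu^{(d)}$ have unit factors. Let $\cS$ be a combination of rank-one tensors that are orthogonal to $\cU$ in two factors, with $\|\cS\|\leq1/(2d)$. Up to sign, any unit rank-one tensor is $\cV=\bigotimes_k(c_k\bu^{(k)}+s_k\bv^{(k)})$, where $\bv^{(k)}\perp\bu^{(k)}$ are unit vectors, $c_k,s_k\geq0$ and $c_k^2+s_k^2=1$. Put $s=\max_ks_k$. In the expansion of $\cV$, only the terms with at least two factors $\bv^{(k)}$ can pair nontrivially with $\cS$. Their sum has squared norm at most $\binom d2s^4$. So, if $s>0$,
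\[
|\langle\cU+\cS,\cV\rangle|\leq1-\frac{s^2}2+\frac{s^2}{2\sqrt2}<1=\langle\cU+\cS,\cU\rangle.
\]
Thus $\cU$ is the unique best rank-one approximation of $\cU+\cS$.

Now let $\sum_a\lambda_a\cU_a$ be two-orthogonal with $\|\cU_a\|=1$. If $0<\lambda_{a+1}<\lambda_a/(4d)$ for all $a$, the procedure returns the summands in order. These coefficients form a nonempty open set, which is Zariski dense among all coefficients.
\end{proof}

\section{The dimension of orthogonal representations}\label{sec:representations}

An edge $ab$ is \emph{active} on a nonempty set $F\subset\OR(G)$ if $U_a(F)\not\perp U_b(F)$. An inactive edge imposes no condition once each vector is confined to its span. We first show that most edges can be made inactive at little cost in dimension. The count in the proof is a standard one from random sampling in optimization; see \cite{GW}.

\begin{lemma}\label{lem:sampling}
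Let $G$ have $r\geq1$ vertices, let $F\subset\OR(G)$ be nonempty and semialgebraic, and let $0<\varepsilon\leq1$. There is a nonempty semialgebraic $F'\subset F$ with $\dim F'\geq\dim F-2\varepsilon rn$ on which at most $2rn/\varepsilon$ edges are active.
\end{lemma}

\begin{proof}
For $\bw\in F$ and a set of vertices $S$, call an ordered pair $(a,b)$ of adjacent vertices \emph{missed} if $\bw_b\notin\spn\{\bw_c\mid c\in N(a)\cap S\}$.

Fix $\bw$, and put each vertex in $S$ independently with probability $\varepsilon$. Fix $a$. For $b\in N(a)$, let $\mathcal E_b$ be the event that $\bw_b\notin\spn\{\bw_c\mid c\in N(a)\cap S,\ c\neq b\}$. It is independent of the event $b\in S$. The vectors $\bw_b$ for which both events occur are linearly independent, so $\varepsilon\sum_b\Pr(\mathcal E_b)\leq n$. If $(a,b)$ is missed, then $\mathcal E_b$ occurs. Hence the number $\mu$ of missed pairs has expectation at most $rn/\varepsilon$, and $|S|/(\varepsilon r)+\varepsilon\mu/(rn)$ has expectation at most $2$. So some $S$ has $|S|\leq2\varepsilon r$ and $\mu\leq2rn/\varepsilon$.

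Therefore $F$ is covered by finitely many semialgebraic sets, on each of which such an $S$ and its set of missed pairs are fixed. Take one of dimension $\dim F$ and freeze $S$ to obtain $F'$. The space $L_a=\spn\{\bw_c\mid c\in N(a)\cap S\}$ is constant on $F'$ and orthogonal to $U_a(F')$. If $(a,b)$ is not missed, then $U_b(F')\subset L_a$, so $ab$ is inactive.
\end{proof}

The remaining equations may still be dependent, so we cannot simply count them. The next result gets around this. It passes to smaller subspaces, in which every vertex has fewer conflicting neighbors than available dimensions.

\begin{theorem}\label{thm:blocks}
Let $G$ be a graph on $A$, let $B_a\subset\R^n$ be subspaces, and let $\theta\geq1$. There are a subset $A'\subset A$ and subspaces $C_a\subset B_a$ for $a\in A'$ with the following property. Put
\[
\gamma_a=|\{b\in N(a)\cap A'\mid C_b\not\perp C_a\}|,\qquad e_a=\dim C_a-\gamma_a.
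\]
Then $e_a\geq\theta$ for all $a\in A'$, and
\[
\dim\OR(G,B)\leq\theta\,|A\setminus A'|+\frac12\sum_{a\in A'}(\dim B_a+e_a).
\]
\end{theorem}

\begin{proof}
Choose $A'$ to maximize $\dim\OR(G[A'],B)-\theta|A'|$, where $G[A']$ is the induced subgraph. Let $Z=\OR(G[A'],B)$. Then $\dim\OR(G,B)\leq\dim Z+\theta|A\setminus A'|$. From now on, all vertices and neighbors are taken in $A'$. For $\bw\in Z$, let
\[
E_a(\bw)=\{\bx\in B_a\mid\bx\perp\bw_b\text{ for all }b\in N(a)\}.
\]
This space contains $\bw_a$. Let $Y_0\subset Z$ be a relatively open semialgebraic set that is a manifold of dimension $\dim Z$. By semicontinuity, we may shrink it so that each $\dim E_a(\bw)$ is constant on $Y_0$. Call this constant $e_a$. We first prove the two inequalities for these numbers, and then construct subspaces with $\dim C_a-\gamma_a=e_a$.

\emph{The inequalities.} Forgetting $\bw_a$ maps $Y_0$ to $\OR(G[A'\setminus\{a\}],B)$ with fibers of dimension at most $e_a$. By the choice of $A'$, the target has dimension at most $\dim Z-\theta$. Hence $e_a\geq\theta$.

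Fix $\bw\in Y_0$ and a total order on $A'$. Let $r_a^-$ and $r_a^+$ be the ranks of the families $(P_{B_a}\bw_b)$ indexed by the earlier and by the later neighbors of $a$, respectively. Then $r_a^-+r_a^+\geq\dim B_a-e_a$. A tangent vector $\bx\in\prod_aB_a$ to $Y_0$ at $\bw$ satisfies $J_{\bw}\bx=0$. Given its earlier coordinates, this confines $\bx_a$ to an affine space of dimension at most $\dim B_a-r_a^-$. So $\dim Z\leq\sum_a(\dim B_a-r_a^-)$. The reverse order gives the same bound with $r_a^+$. Averaging the two, we get $\dim Z\leq\frac12\sum_a(\dim B_a+e_a)$.

\emph{The subspaces.} Call a nonempty set $Y\subset Y_0$ \emph{mobile} if, for all $\bw\in Y$ and all $a$, replacing $\bw_a$ by any sufficiently close vector of $E_a(\bw)$ gives a point of $Y$. The set $Y_0$ is mobile, and so is every nonempty relatively open subset of a mobile set. Choose a mobile $Y$ that minimizes $\sum_a\dim U_a(Y)$, and define $C_a=U_a(Y)$. By minimality,
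\begin{equation}\label{eq:minimal}
U_a(Y')=C_a\quad\text{for every mobile }Y'\subset Y\text{ and every }a.
\end{equation}
Mobility gives $E_a(\bw)\subset C_a$ for $\bw\in Y$. Therefore the family
\begin{equation}\label{eq:family}
(P_{C_a}\bw_b\mid b\in N(a))
\end{equation}
has rank $\dim C_a-e_a$. Take a point of $Y$ that maximizes the sum of the ranks of all subfamilies of \eqref{eq:family}, over all $a$, and intersect $Y$ with a small ball around it. By semicontinuity, all these ranks are now constant on $Y$. By \eqref{eq:minimal}, the $C_a$ have not changed.

Let $N_0(a)$ be the set of $b\in N(a)$ for which $P_{C_a}\bw_b$ lies in the span of the other members of \eqref{eq:family}. It does not depend on $\bw\in Y$. Put
\[
L_a(\bw)=\spn\{P_{C_a}\bw_b\mid b\in N_0(a)\}\subset C_a.
\]
A linear relation in \eqref{eq:family} involves only indices in $N_0(a)$. So $L_a(\bw)$ is still spanned after any one index is omitted. Consequently, $L_a$ takes the same value at two points of $Y$ that differ at a single vertex.

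Fix $\bw^0\in Y$. By what we just showed, the set
\[
Y'=\{\bw\in Y\mid L_a(\bw)=L_a(\bw^0)\text{ for all }a\}
\]
is mobile. For $\bw\in Y'$ and $b\in N(a)$, we have $\langle\bw_a,P_{C_a}\bw_b\rangle=\langle\bw_a,\bw_b\rangle=0$. Thus $\bw_a\perp L_a(\bw^0)$, and \eqref{eq:minimal} gives $C_a\perp L_a(\bw^0)$. As $L_a(\bw^0)\subset C_a$, this forces $L_a=0$ on $Y'$.

If $b\in N_0(a)$, then $\bw_b\perp C_a$ for all $\bw\in Y'$, so $C_b\perp C_a$ by \eqref{eq:minimal}. The members of \eqref{eq:family} with $b\notin N_0(a)$ are linearly independent, and in particular they satisfy $C_b\not\perp C_a$. Hence $\gamma_a$ equals the rank of \eqref{eq:family}, which is $\dim C_a-e_a$.
\end{proof}

\section{The two-orthogonal variety}\label{sec:variety}

\subsection{Box systems}
In the family \eqref{eq:array}, only one factor of each summand moves. We show that every family of two-orthogonal decompositions has this property after a small loss in dimension. However, the moving factor may depend on the summand, and the fixed factors need not come from orthogonal bases.

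\begin{definition}[Box system]
A \emph{box system} $\cB$ consists of a finite set $A=A_1\sqcup\cdots\sqcup A_d$ and nonzero subspaces $B_a^{(j)}\subset\R^n$, for $a\in A$ and $j\in[d]$. The elements of $A_k$ are said to have \emph{type} $k$. We require that:
\begin{enumerate}[label=(\roman*)]
\item $B_a^{(j)}$ is a line whenever $a\notin A_j$;
\item if $a$ and $b$ have different types, then $B_a^{(j)}\perp B_b^{(j)}$ for at least two values of $j$;
\item if $a,b\in A_k$ are distinct, then $B_a^{(j)}\perp B_b^{(j)}$ for at least one $j\neq k$.
\end{enumerate}
Let $H_k$ be the graph on $A_k$ that joins $a$ and $b$ when the index $j$ in (iii) is unique. We call $j$ the \emph{color} of the edge. The \emph{dimension} of the system is $\dim\cB=\sum_{k=1}^d\dim\OR(H_k,B^{(k)})$.
\end{definition}

\begin{proposition}\label{prop:reduction}
There is a box system $\cB$ with $|A|\leq n^{d-1}$ and
\[
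\dim W\leq\dim\cB+(3d^2-d)\,n^{d-1/3}.
\]
\end{proposition}

\begin{proof}
Let $1\leq r\leq n^{d-1}$, and let $G_1,\dots,G_d$ be graphs on $A=[r]$ such that each pair of vertices is an edge in at least two of them. Let $F_k\subset\OR(G_k)$ be the set of representations by unit vectors. As $r$ and the graphs vary, $W$ is the finite union of the images of the maps
\[
\R^r\times F_1\times\cdots\times F_d\to W,\qquad(\lambda,\bu^{(1)},\dots,\bu^{(d)})\mapsto\sum_a\lambda_a\bu_a^{(1)}\otimes\cdots\otimes\bu_a^{(d)}.
\]
Fix a choice with all $F_k$ nonempty and $\dim W\leq r+\sum_k\dim F_k$.

Apply Lemma~\ref{lem:sampling} with $\varepsilon=n^{-1/3}$ to get subsets $F'_k\subset F_k$. The total loss in dimension is at most $2d\,n^{d-1/3}$. Let $\alpha_a$ be the number of $b$ such that, for some $k$, the pair $ab$ is an edge of $G_k$ that is active on $F'_k$. Then
\begin{equation}\label{eq:active}
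\sum_a(\alpha_a+1)\leq\frac{4drn}{\varepsilon}+r\leq5d\,n^{d+1/3}.
\end{equation}
For $m\in[d]$, let $V_a^m=\bigotimes_{j\neq m}U_a(F'_j)\subset(\R^n)^{\otimes(d-1)}$. Every pair $ab$ is an edge of some $G_j$ with $j\neq m$, so $V_a^m$ is orthogonal to all but at most $\alpha_a$ of the other $V_b^m$. Taking traces in Lemma~\ref{lem:carowei} gives $\sum_a\dim V_a^m/(\alpha_a+1)\leq n^{d-1}$.

Let $s_a$ be the second largest entry of the list $\dim U_a(F'_1),\dots,\dim U_a(F'_d)$. Since $d\geq3$, we have $\dim V_a^m\geq s_a^2$ for some $m$. Hence $\sum_as_a^2/(\alpha_a+1)\leq d\,n^{d-1}$. By \eqref{eq:active} and the Cauchy--Schwarz inequality,
\[
\sum_as_a\leq\sqrt5\,d\,n^{d-1/3}.
\]
Give each $a$ a type $k$ for which $\dim U_a(F'_k)$ is largest. In $F'_j$, freeze all vertices whose type is not $j$, and call the result $F''_j$. By \eqref{eq:freeze}, the total loss is at most $(d-1)\sum_as_a$.

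Put $B_a^{(j)}=U_a(F''_j)$. Then (i) holds. An edge of $G_j$ with a frozen endpoint is inactive on $F''_j$, which gives (ii) and (iii). For the same reason, an edge of $H_k$ belongs to at most one $G_j$ with $j\neq k$, so it belongs to $G_k$. Thus forgetting the frozen vectors embeds $F''_k$ in $\OR(H_k,B^{(k)})$. Altogether,
\[
\dim W\leq\dim\cB+\big(1+2d+\sqrt5\,d(d-1)\big)n^{d-1/3},
\]
and the coefficient is at most $3d^2-d$.
\end{proof}

It remains to prove that no box system is much larger than the one in Section~\ref{sec:constructions}, which has a single type. The next example shows that there is little room to spare.

\begin{example}\label{ex:code}
Let $q\geq4$ be a power of two and let $d=q+2$. There is a code in $[q]^d$ with $q^{d-3}$ words and minimum Hamming distance four \cite[Chapter 11]{MS}. Suppose that $q$ divides $n$, and split $[n]$ into $q$ equal blocks. For each codeword $c$ and each $k$, build an array as in \eqref{eq:array} with moving factor $k$. Its cells use block $c_j$ in each factor $j\neq k$, and its moving vectors vanish on block $c_k$. Summands from different arrays are then orthogonal in two factors. Fill a fraction $(q-1)/D$ of each array. As $n\to\infty$, the count in Proposition~\ref{prop:lower} gives a family of dimension at least
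\[
\Big(1-\frac3{q^2}+\frac2{q^3}-o(1)\Big)\frac{n^d}{2D},
\]
in which all $d$ types occur equally often.
\end{example}

\subsection{A packing inequality}\label{sec:packing}
Fix a box system, together with nonzero subspaces $C_a^{(j)}\subset B_a^{(j)}$. For $a\in A_k$, abbreviate $B_a=B_a^{(k)}$ and $C_a=C_a^{(k)}$; in the other factors the two subspaces are the same line. For $m\neq k$, let $\gamma_a^m$ be the number of edges $ab$ of color $m$ in $H_k$ with $C_a\not\perp C_b$. Define
\begin{equation}\label{eq:parameters}
\beta_a=\frac{\dim B_a}n,\qquad t_a^m=\frac{D(\gamma_a^m+1)}{\dim C_a},\qquad\Phi_a=\sum_{m\neq k}(2-t_a^m).
\end{equation}
Superscripts here are indices. In the construction of Proposition~\ref{prop:lower}, with $C_a=B_a=\R^n$, we have $\beta_a=1$, $t_a^m\approx1$ and $\Phi_a\approx D$. So the following inequality is asymptotically tight.

\begin{proposition}\label{prop:packing}
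If $\Phi_a\geq0$ for all $a\in A$, then $\sum_{a\in A}\beta_a\Phi_a\leq n^{d-1}$.
\end{proposition}

We prove one inequality for each pair of factors and add them up. Fix distinct $k,\ell\in[d]$. Put $A_0=A\setminus(A_k\cup A_\ell)$ and $h=D/n$. For $a,b\in A$, let
\[
\sigma_a=\bigotimes_{j\neq k,\ell}\frac{P_{C_a^{(j)}}}{\dim C_a^{(j)}},\qquad\omega_{ab}=\tr(\sigma_a\sigma_b)\geq0.
\]
Each $\sigma_a$ is a positive semidefinite operator of trace one on $(\R^n)^{\otimes(d-2)}$. It is a rank-one projection if $a\in A_k\cup A_\ell$.

\begin{lemma}\label{lem:operators}
The following inequalities hold, as do those with $k$ and $\ell$ exchanged:
\begin{gather}
h\sum_{a\notin A_\ell}\frac{\sigma_a}{t_a^\ell}\preceq I,\label{eq:capacity}\\
1-\beta_a\geq\frac hD\sum_{b\in A_\ell}\omega_{ab}+h\sum_{c\in A_0}\frac{\omega_{ac}}{t_c^\ell}\qquad\text{for all }a\in A_k.\label{eq:crossing}
\end{gather}
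\end{lemma}

\begin{proof}
Consider the subspaces $V_a=\bigotimes_{j\neq\ell}C_a^{(j)}$ and $\widetilde V_a=\bigotimes_{j\neq\ell}B_a^{(j)}$ of $(\R^n)^{\otimes(d-1)}$. Let $\Pi_i$ be the projection onto $\sum_{a\in A_i}\widetilde V_a$. By property (ii), these sums are orthogonal for different $i$, so $\sum_i\Pi_i\preceq I$.

Let $a,b\in A_i$ be distinct, with $V_a\not\perp V_b$. By property (iii), we must have $i\neq\ell$, the pair $ab$ is an edge of color $\ell$, and $C_a\not\perp C_b$. Set $\gamma_a^\ell=0$ for $a\in A_\ell$. Then Lemma~\ref{lem:carowei} gives
\[
X_i:=\sum_{a\in A_i}\frac{P_{V_a}}{\gamma_a^\ell+1}\preceq\Pi_i\qquad\text{for all }i.
\]
Hence $\sum_iX_i\preceq I$, and $P_{\widetilde V_a}+\sum_{i\neq k}X_i\preceq I$ for each $a\in A_k$. The partial trace over factor $k$ acts as follows:
\[
I\mapsto nI,\qquad P_{\widetilde V_a}\mapsto n\beta_a\sigma_a,\qquad X_\ell\mapsto\sum_{b\in A_\ell}\sigma_b,\qquad X_i\mapsto D\sum_{c\in A_i}\frac{\sigma_c}{t_c^\ell}\quad(i\neq\ell).
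\]
The first inequality becomes \eqref{eq:capacity}. Pairing the second with $\sigma_a$ gives \eqref{eq:crossing}.
\end{proof}

Inequality \eqref{eq:crossing} says that summands of other types shrink the space in which a vector can move. To balance this loss against the gain from mixing types, we need a scalar correction term. Recall that $2-t\leq1/t$ for $t>0$, with difference $(1-t)^2/t$.

\begin{lemma}\label{lem:scalar}
There is a function $g:(0,\infty)\to[0,\infty)$ such that, with
\[
\chi(t)=2-t+\frac{2g(t)}{d-2},
\]
the following hold for all $t,t'>0$:
\begin{enumerate}[label=(\alph*)]
\item if $0\leq z\leq(2-t)_+$ and $0\leq z'\leq(2-t')_+$, then
\[
zz'-\frac d{2D}(z+z')\leq\frac{g(t)}{t'}+\frac{g(t')}t;
\]
\item $\chi(t)\leq1/t$;
\item $\chi(t)+\chi(t')\leq(d+1)/t$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $s=1-t$ and $s'=1-t'$. Our function will vanish for $t\geq1$, so (b) only needs checking for $t<1$.

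Suppose that $d\geq4$, and take $g(t)=\frac12(s-1/D)_+$. The left side of (a) equals $\frac12z'(z-d/D)+\frac12z(z'-d/D)$. We have $\frac12(z-d/D)\leq g(t)$ and $z'\leq1/t'$, and symmetrically, which proves (a). The quadratic $(D-1)s^2-s+1/D$ has negative discriminant. So $2g(t)/(d-2)\leq s^2\leq s^2/t$ for $t<1$, which is (b). Also, $\chi\leq2+1/D\leq7/3$. This gives (c) for $t\leq1$. For $t\geq1$, use $t(13/3-t)\leq169/36<5$.

Suppose that $d=3$, and take $g(t)=\frac12t\,(s_+)^2$. The left side of (a) is affine in each of $z$ and $z'$, and is nonpositive if either vanishes. So we may assume $z=1+s>0$ and $z'=1+s'>0$. It then equals $ss'+(s+s'-2)/4\leq ss'$. If $s,s'\geq0$, then $ss'\leq\frac12(s^2t/t'+s'^2t'/t)$, as required. If $ss'\leq0$, there is nothing more to prove. If $s,s'\leq0$, then $zz'\leq(z+z')/2$, so the left side is nonpositive. Part (b) follows from $ts^2\leq s^2/t$ for $t<1$. Finally, $\chi\leq2$. This gives (c) for $t\leq1$, and for $t\geq1$ we use $t(4-t)\leq4$.
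\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:packing}]
Since $0\leq\Phi_a\leq\sum_m(2-t_a^m)_+$, we can choose numbers $z_a^m$ with
\[
0\leq z_a^m\leq(2-t_a^m)_+,\qquad\sum_mz_a^m=\Phi_a,
\]
where $m$ runs over the factors other than the type of $a$. Define
\[
\psi_a^m=z_a^m-g(t_a^m)-\frac d2z_a^m(1-\beta_a).
\]
We claim that, for all $k\neq\ell$,
\begin{equation}\label{eq:pair}
h\sum_{a\in A_k}\psi_a^\ell+h\sum_{b\in A_\ell}\psi_b^k+\frac h2\sum_{c\in A_0}\big(\chi(t_c^k)+\chi(t_c^\ell)\big)\leq n^{d-2}.
\end{equation}
In the proof of the claim, $a$, $b$ and $c$ range over $A_k$, $A_\ell$ and $A_0$, respectively. Consider the positive semidefinite operators
\[
K=h\sum_az_a^\ell\sigma_a,\qquad K'=h\sum_c\frac{\sigma_c}{t_c^\ell},\qquad M=h\sum_bz_b^k\sigma_b,\qquad M'=h\sum_c\frac{\sigma_c}{t_c^k}.
\]
By \eqref{eq:capacity} and $(2-t)_+\leq1/t$,
\begin{equation}\label{eq:KM}
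K+K'\preceq I,\qquad M+M'\preceq I.
\end{equation}
Multiply \eqref{eq:crossing} by $\frac d2hz_a^\ell$, sum over $a$, and add the version with $k$ and $\ell$ exchanged. This gives
\begin{multline*}
\frac{dh}2\Big(\sum_az_a^\ell(1-\beta_a)+\sum_bz_b^k(1-\beta_b)\Big)\\
\geq h^2\sum_{a,b}\frac d{2D}(z_a^\ell+z_b^k)\,\omega_{ab}+\frac d2\tr(KK'+MM').
\end{multline*}
By \eqref{eq:capacity}, we have $h\sum_b\omega_{ab}/t_b^k\leq1$ for each $a$ and $h\sum_a\omega_{ab}/t_a^\ell\leq1$ for each $b$. So Lemma~\ref{lem:scalar}(a) shows that the first term on the right is at least
\[
\tr(KM)-h\sum_ag(t_a^\ell)-h\sum_bg(t_b^k).
\]
Let $\Psi=h\sum_a\psi_a^\ell+h\sum_b\psi_b^k$. Substituting these bounds, the terms with $g$ cancel and we get
\[
\Psi\leq\tr K+\tr M-\tr(KM)-\frac d2\tr(KK'+MM').
\]
Since $\tr I=n^{d-2}$, it follows from \eqref{eq:KM} that
\begin{align*}
n^{d-2}-\Psi&\geq\tr\big((I-K)(I-M)\big)+\frac d2\tr(KK'+MM')\\
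&\geq\frac12\tr\big(K'(I-M)\big)+\frac12\tr\big(M'(I-K)\big)+\frac d2\tr(KK'+MM')\\
&=\frac h2\sum_c\Big(\frac{1-\mu_c+d\kappa_c}{t_c^\ell}+\frac{1-\kappa_c+d\mu_c}{t_c^k}\Big),
\end{align*}
where $\kappa_c=\tr(\sigma_cK)$ and $\mu_c=\tr(\sigma_cM)$ lie in $[0,1]$. The expression in parentheses is affine in $(\kappa_c,\mu_c)$. Its values at the four corners of $[0,1]^2$ are
\[
\frac1{t_c^\ell}+\frac1{t_c^k},\qquad\frac{d+1}{t_c^\ell},\qquad\frac{d+1}{t_c^k},\qquad\frac d{t_c^\ell}+\frac d{t_c^k}.
\]
Each is at least $\chi(t_c^k)+\chi(t_c^\ell)$, by Lemma~\ref{lem:scalar}(b) and (c). This proves \eqref{eq:pair}.

Now add \eqref{eq:pair} over all $\binom d2$ pairs of factors. Let $a\in A$ have type $i$, and let $m\neq i$. The term $\psi_a^m$ occurs once, for the pair $\{i,m\}$. The term $\frac12\chi(t_a^m)$ occurs for each of the $d-2$ pairs that contain $m$ but not $i$. Their total is
\[
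\psi_a^m+\frac{d-2}2\chi(t_a^m)=z_a^m-\frac d2z_a^m(1-\beta_a)+\frac{d-2}2(2-t_a^m).
\]
The sum of this over $m$ is $\frac d2\beta_a\Phi_a$. Therefore
\[
\frac Dn\cdot\frac d2\sum_{a\in A}\beta_a\Phi_a\leq\binom d2n^{d-2},
\]
which is the desired inequality.
\end{proof}

\subsection{Dimension}
We can now bound the dimension of every box system.

\begin{proposition}\label{prop:system}
Every box system $\cB$ on a set $A$ satisfies $\dim\cB\leq n^d/(2D)+D|A|$.
\end{proposition}

\begin{proof}
Apply Theorem~\ref{thm:blocks} with $\theta=D$ to each $\OR(H_k,B^{(k)})$. We obtain a subset $A'\subset A$ and subspaces $C_a\subset B_a$ with $e_a=\dim C_a-\gamma_a\geq D$ and
\[
\dim\cB\leq D|A\setminus A'|+\frac12\sum_{a\in A'}(\dim B_a+e_a).
\]
The restriction of $\cB$ to $A'$ is a box system, and the $C_a$ are nonzero, so we may use the notation \eqref{eq:parameters} for it. Every edge has exactly one color, so $\gamma_a=\sum_m\gamma_a^m$. Hence
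\[
\frac{\Phi_a}D=2-\frac{\gamma_a+D}{\dim C_a}=1+\frac{e_a-D}{\dim C_a}\geq1.
\]
Multiplying by $\dim B_a=n\beta_a\geq\dim C_a$ gives $n\beta_a\Phi_a/D\geq\dim B_a+e_a-D$. By Proposition~\ref{prop:packing},
\[
\dim\cB\leq D|A|+\frac n{2D}\sum_{a\in A'}\beta_a\Phi_a\leq D|A|+\frac{n^d}{2D}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dimension}]
The set $W$ is semialgebraic, so $\dim\overline W=\dim W$. The lower bound is Proposition~\ref{prop:lower}. By Propositions~\ref{prop:reduction} and~\ref{prop:system},
\[
\dim W\leq\frac{n^d}{2D}+Dn^{d-1}+(3d^2-d)\,n^{d-1/3}\leq\frac{n^d}{2D}+3d^2n^{d-1/3}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sums}]
Partition $\Z/n\Z$ into at most $D$ nonempty sets $\Sigma$, each of size at most $\rho$. The sets $A(\Sigma)$ partition $[n]^D$, so $(\R^n)^{\otimes d}$ is the direct sum of the spaces $(\R^n)^{A(\Sigma)}$. Applying Proposition~\ref{prop:two-copies} to each of them proves (i), since $0\in W$.

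For (ii), we use the difference argument of Blekherman and Teitler \cite{BT}. Let $O$ be the open set from (i). Then $O-O$ is a neighborhood of the origin, and $W$ is closed under multiplication by real scalars. So every tensor is a sum of $4D$ elements of $W$.

Finally, the sums of $2D-1$ elements of $W$ form a semialgebraic set of dimension at most $(2D-1)\dim W$. By Theorem~\ref{thm:dimension}, this is less than $n^d$ for large $n$, which proves (iii).
\end{proof}

The upper bound also rules out obtaining an SVD of a generic tensor by adapting the inner products to it.

\begin{corollary}
Fix $d\geq3$. The tensors in $(\R^n)^{\otimes d}$ that are two-orthogonal for some choice of inner products on the $d$ factors form a set of dimension $n^d/(2(d-1))+O(n^{d-1/3})$.
\end{corollary}

\begin{proof}
This set is $\mathrm{GL}_n(\R)^d\cdot W$. Its dimension lies between $\dim W$ and $\dim W+dn^2$.
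\end{proof}

Our packing inequality weights all pairs of factors equally, which suits cubical formats. The parameter count of Section~\ref{sec:constructions} suggests an answer for other balanced formats.

\begin{question}
Let $n_1\leq\cdots\leq n_d\leq n_1+\cdots+n_{d-1}$ grow with fixed ratios. Is the dimension of the two-orthogonal variety in $\R^{n_1}\otimes\cdots\otimes\R^{n_d}$ asymptotic to
\[
\frac{n_d}{2(n_1+\cdots+n_{d-1})}\prod_{k=1}^dn_k\;?
\]
\end{question}

\end{document}
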